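\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\e}{\varepsilon}

\title{Integer-Valued Couplings of Levels: Applications to the Generalized F\"uredi Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hsu, Logan, and Shahriari conjectured that every rank-symmetric, rank-unimodal normalized matching poset can be partitioned into the minimum number of chains so that the chain sizes differ by at most $1$. We disprove this conjecture and determine the correct bound. In rank $n$ the sizes can always be made to differ by at most $\fl{n/2}$, and this is best possible for every $n$. We also show that every normalized matching poset has a minimum chain partition in which the longest chain is at most about twice as long as the shortest. The factor $2$ is optimal, even for symmetric and strictly log-concave rank numbers. The partitions come from bijections between blow-ups of the levels, a device that Li and Lu used to compute Ricci curvature on graphs.
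\end{abstract}

\section{Introduction}

By the theorems of Sperner \cite{Sperner} and Dilworth \cite{Dilworth}, the subsets of an $n$-element set can be partitioned into $\binom{n}{\fl{n/2}}$ chains, and into no fewer. In 1985, F\"uredi \cite{Furedi} asked whether this can be done with chains whose sizes differ by at most one. Approximate versions were obtained by Hsu-Logan-Shahriari-Towse \cite{HLST1, HLST2} and by Tomon \cite{Tomon1}. Sudakov-Tomon-Wagner \cite{STW} found a partition in which almost all chains have asymptotically the average size. A basic tool in this subject is the normalized matching property, which the Boolean lattice shares with divisor lattices and subspace lattices. We determine how much uniformity this property forces.

All posets in this paper are finite. A poset $P$ is {\em graded of rank $n$} if each of its maximal chains has $n+1$ elements. It then splits into {\em levels} $L_0,\ldots,L_n$, whose sizes $r_i=|L_i|$ are the {\em rank numbers}. We call $P$ {\em rank-symmetric} if $r_i=r_{n-i}$ for all $i$, and {\em rank-unimodal} if $r_0\le\cdots\le r_j\ge\cdots\ge r_n$ for some $j$. For $S\subseteq L_i$, let $N(S)$ be the set of elements of $L_{i+1}$ lying above some element of $S$. We say that $P$ is a {\em normalized matching poset} if
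\begin{equation}\label{eq:NM}
\frac{|N(S)|}{r_{i+1}}\ge \frac{|S|}{r_i}\qquad\mbox{for all } 0\le i<n \mbox{ and } S\subseteq L_i .
\end{equation}

The width of such a poset is $w=\max_i r_i$. A {\em minimum chain partition} is a partition of $P$ into $w$ chains. Each of these chains contains exactly one element of every largest level, and their average size is
\[\ell=\frac{|P|}{w}=\sum_{i=0}^n\frac{r_i}{w}.\]

Anderson \cite{Anderson} and Griggs \cite{Griggs} proved that a rank-symmetric, rank-unimodal normalized matching poset has a symmetric chain decomposition. This is a minimum chain partition whose sizes are as unequal as possible. Hsu, Logan, and Shahriari conjectured that the same hypotheses also give the opposite extreme.

\begin{conjecture}[Generalized F\"uredi Conjecture \cite{HLS1}]\label{conj:HLS}
Every rank-symmetric, rank-unimodal normalized matching poset has a minimum chain partition in which the sizes of any two chains differ by at most $1$.
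\end{conjecture}

They proved it when the rank numbers at least halve at each step away from the largest levels, a case that includes the subspace lattices over finite fields. The general case is recorded as open in \cite[Conjecture 6]{Tomon2}. The strongest general result we know of is due to Tomon.

\begin{theorem}\cite{Tomon1}\label{thm:Tomon}
Let $P$ be a rank-unimodal normalized matching poset. Then $P$ has a minimum chain partition in which every chain has at least $\frac{\ell-1}{2}$ elements. It also has a minimum chain partition in which every chain has at most $2\ell+5$ elements.
\end{theorem}

Recent counterexamples of Karpelevitch \cite{Karp} concern a much stronger statement, in which arbitrary chain sizes satisfying a majorization condition are prescribed in an arbitrary normalized matching poset.

Our main result replaces the number $1$ in Conjecture \ref{conj:HLS} by the exact value in each rank.

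\begin{theorem}\label{thm:main}
Let $n\ge 0$.
\begin{enumerate}
\item Every rank-symmetric, rank-unimodal normalized matching poset of rank $n$ has a minimum chain partition in which the sizes of any two chains differ by at most $\fl{n/2}$.
\item There is such a poset of rank $n$ in which every minimum chain partition has two chains whose sizes differ by at least $\fl{n/2}$.
\end{enumerate}
In particular, Conjecture \ref{conj:HLS} is true for $n\le 3$ and false for every $n\ge 4$.
\end{theorem}

For example, take three disjoint chains with five elements each. Add an element $h$ of rank $2$ that lies above all elements of rank $1$ and below all elements of rank $3$ (see Figure \ref{fig:example}). The rank numbers are $3,3,4,3,3$, and Inequality \eqref{eq:NM} is easy to check. Conjecture \ref{conj:HLS} predicts a partition into four chains of size $4$. However, the chain through $h$ meets at most one of the original chains below $h$, and at most one above $h$. So it misses one of them entirely. The five elements of the missed chain are comparable with only one element of rank $2$ other than $h$. Hence they all lie in the same chain of the partition.

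\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=0.8]
\foreach \x in {0,1.5,3}{
  \draw (\x,0)--(\x,4);
  \draw[red] (\x,1)--(5,2)--(\x,3);
  \foreach \y in {0,1,2,3,4}{\fill (\x,\y) circle (2.5pt);}
}
\fill[red] (5,2) circle (2.5pt);
\node[right] at (5.1,2) {$h$};
\end{tikzpicture}
\end{center}
\caption{A counterexample to Conjecture \ref{conj:HLS} with $16$ elements.}
\label{fig:example}
\end{figure}

Our approach comes from the work of Li and Lu \cite{LiLu} on Ricci curvature. They show that two integer-valued mass distributions have an integer-valued optimal coupling, and they read this coupling as a bijection between two blow-up sets. Here we blow up every level of $P$ to exactly $w$ points and link consecutive blow-ups by bijections. Since $r_i$ need not divide $w$, the masses must be rounded together with the couplings. This leads to the two quantities
\begin{equation}\label{eq:alphabeta}
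\alpha=\sum_{i=0}^n\frac{1}{\ce{w/r_i}}\qquad\mbox{and}\qquad \beta=\sum_{i=0}^n\frac{1}{\fl{w/r_i}},
\end{equation}
which satisfy $\alpha\le\ell\le\beta$. The next theorem needs neither symmetry nor unimodality.

\begin{theorem}\label{thm:partition}
Every normalized matching poset has a minimum chain partition in which each chain $C$ satisfies
\[\fl{\alpha}\le |C|\le\ce{\beta}.\]
\end{theorem}

If all rank numbers divide $w$, then $\alpha=\beta$, and the conclusion of Conjecture \ref{conj:HLS} holds. In general, we obtain both bounds of Theorem \ref{thm:Tomon} from a single partition, and for a larger class of posets.

\begin{corollary}\label{cor:factor2}
Every normalized matching poset has a minimum chain partition in which all chains $C$ and $C'$ satisfy
\[\frac{\ell-1}{2}<|C|<2\ell\qquad\mbox{and}\qquad |C|\le 2|C'|+1.\]
\end{corollary}

In the other direction, we construct extremal posets whose rank numbers have prescribed proportions.

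\begin{theorem}\label{thm:construction}
Let $k\ge1$, and let $a_0>a_1\ge a_2\ge\cdots\ge a_k$ be positive integers. There is a constant $K$ such that, for every integer $t\ge K$, there is a normalized matching poset with rank numbers
\[ta_k,\ \ldots,\ ta_1,\ ta_0,\ ta_1,\ \ldots,\ ta_k\]
in which every minimum chain partition contains
\begin{enumerate}
\item a chain with at most $k+1$ elements, and
\item at least $(3a_k-2a_0)t-K$ chains with $2k+1$ elements.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sharp}
For every $k\ge 1$ and $\delta>0$, there is a rank-symmetric normalized matching poset of rank $2k$, with strictly log-concave rank numbers and $\ell>2k+1-\delta$, in which every minimum chain partition has a chain of size at most $\alpha=k+1$ and a chain of size $\beta=2k+1$.
\end{corollary}

Thus both bounds of Theorem \ref{thm:partition} are attained by the same poset. Moreover, neither the constant $\frac12$ in Tomon's lower bound nor the factor $2$ in the inequality $|C|\le 2|C'|+1$ can be improved under the hypotheses of Conjecture \ref{conj:HLS}, even if strict log-concavity is added. These examples do not affect F\"uredi's original question about the Boolean lattice.

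Section \ref{sec:lemmas} contains the lemmas on couplings and blow-ups. In Section \ref{sec:partition}, we prove Theorem \ref{thm:partition} and Corollary \ref{cor:factor2}. Section \ref{sec:construction} gives the construction and completes the proof of Theorem \ref{thm:main}. The last section compares the longest chain with the average.

\section{Notation and Lemmas on Couplings}\label{sec:lemmas}

Let $X$ and $Y$ be nonempty finite sets, with mass distributions $m_1\colon X\to[0,\infty)$ and $m_2\colon Y\to[0,\infty)$. A {\em coupling} of $m_1$ and $m_2$ is a map $\sigma\colon X\times Y\to[0,\infty)$ with row sums $m_1$ and column sums $m_2$. If $m_1$ is integer-valued, the corresponding {\em blow-up} of $X$ contains $m_1(x)$ copies of each $x\in X$. An integer-valued coupling $\sigma$ yields a bijection between the two blow-ups, which sends $\sigma(x,y)$ copies of $x$ to copies of $y$.

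The first lemma is classical (see \cite{Kleitman}). Blow-ups of levels also appear in \cite{HLS2} under the name of clones.

\begin{lemma}\label{lem:coupling}
For a bipartite graph with parts $X$ and $Y$, the following are equivalent.
\begin{enumerate}
\item The neighborhood $N(S)$ of every $S\subseteq X$ satisfies $|N(S)|/|Y|\ge |S|/|X|$.
\item The uniform probability distributions on $X$ and $Y$ have a coupling supported on the edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume Item 1, and let $c$ be the least common multiple of $|X|$ and $|Y|$. Replace each vertex of $X$ by $c/|X|$ copies and each vertex of $Y$ by $c/|Y|$ copies. Join two copies when their originals are adjacent. A set of copies whose set of originals is $S\subseteq X$ has at most $c|S|/|X|$ members, and it has exactly $c|N(S)|/|Y|$ neighbors. By Hall's theorem, there is a perfect matching. Let $\sigma(x,y)$ be the number of its edges between copies of $x$ and copies of $y$, divided by $c$. This is the required coupling.

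Conversely, a coupling $\sigma$ as in Item 2 gives
\[\frac{|S|}{|X|}=\sum_{x\in S}\sum_{y\in N(S)}\sigma(x,y)\le\frac{|N(S)|}{|Y|}.\qedhere\]
\end{proof}

Item 2 is symmetric in $X$ and $Y$. So Inequality \eqref{eq:NM} may be checked from either of the two levels involved.

A {\em circulation} on a finite loopless digraph is a real function on the arcs for which inflow equals outflow at every vertex. The next lemma is the standard integrality property of flows, in the form familiar from Baranyai's theorem \cite{Baranyai}. We include the proof, which moves mass around cycles as in \cite[Section 2]{LiLu}.

\begin{lemma}\label{lem:round}
For every circulation $f$, there is a circulation $g$ with $g(e)\in\{\fl{f(e)},\ce{f(e)}\}$ for every arc $e$.
\end{lemma}

\begin{proof}
Call an arc fractional if its value is not an integer. No vertex is incident with exactly one fractional arc. Hence, if fractional arcs exist, some of them form a cycle in the underlying undirected multigraph. Traverse this cycle, adding $\theta$ to the forward arcs and subtracting $\theta$ from the backward arcs. The result is a circulation for every $\theta$. Choose the least $\theta>0$ that makes the value of some arc of the cycle an integer. Every value stays between its original floor and ceiling, and the number of fractional arcs drops. Repeat until none is left.
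\end{proof}

Kleitman \cite{Kleitman} showed that a normalized matching poset has a list of maximal chains that covers the elements of each level equally often. Such a list may have to be very long. We need a list of length exactly $w$.

\begin{lemma}\label{lem:blowup}
Let $P$ be a normalized matching poset. There are maximal chains $M_1,\ldots,M_w$ such that, for each $i$ and each $x\in L_i$, the number $m(x)$ of indices $j$ with $x\in M_j$ is $\fl{w/r_i}$ or $\ce{w/r_i}$.
\end{lemma}

\begin{proof}
For $0\le i<n$, Lemma \ref{lem:coupling} gives a coupling $\sigma_i$ of the uniform probability distributions on $L_i$ and $L_{i+1}$, supported on comparable pairs. Form a digraph with one vertex $s$ and two vertices $x',x''$ for each $x\in P$. Its arcs and their values are
\begin{align*}
f(s,x')&=w/r_0 &&\mbox{for } x\in L_0,\\
f(x',x'')&=w/r_i &&\mbox{for } x\in L_i,\\
f(x'',y')&=w\,\sigma_i(x,y) &&\mbox{for } x\in L_i,\ y\in L_{i+1},\ x<y,\\
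f(x'',s)&=w/r_n &&\mbox{for } x\in L_n.
\end{align*}
Then $f$ is a nonnegative circulation. Let $g$ be given by Lemma \ref{lem:round}, and put $m(x)=g(x',x'')$. For $x\in L_i$, this number is $\fl{w/r_i}$ or $\ce{w/r_i}$.

By conservation at the vertices $x''$ and $y'$, the map $(x,y)\mapsto g(x'',y')$ is an integer-valued coupling of the restrictions of $m$ to $L_i$ and $L_{i+1}$. In particular, all levels have the same total mass. On a largest level $m$ is identically $1$, so this total is $w$.

Blow up each $x\in P$ into $m(x)$ copies. The couplings give bijections between consecutive blown-up levels, and each bijection sends a copy of $x$ to a copy of an element above $x$. Following the bijections from the $w$ points of the bottom level produces $w$ maximal chains. Exactly $m(x)$ of them pass through $x$.
\end{proof}

\section{Proof of Theorem \ref{thm:partition}}\label{sec:partition}

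The chains of Lemma \ref{lem:blowup} cover $P$, because $m(x)\ge\fl{w/r_i}\ge1$. To obtain a partition, we must give each element to one of the chains passing through it. We first divide each element equally among these chains and then round once more.

\begin{proof}[Proof of Theorem \ref{thm:partition}]
Take $M_1,\ldots,M_w$ and $m$ from Lemma \ref{lem:blowup}, and set
\[\lambda_j=\sum_{x\in M_j}\frac{1}{m(x)}.\]
Since $M_j$ has one element in each level, Equation \eqref{eq:alphabeta} gives $\alpha\le\lambda_j\le\beta$.

Consider the digraph on the disjoint union of $\{s\}$, $P$, and $\{1,\ldots,w\}$, with arcs and values
\[f(s,x)=1\ \ (x\in P),\qquad f(x,j)=\frac{1}{m(x)}\ \ (x\in M_j),\qquad f(j,s)=\lambda_j\ \ (1\le j\le w).\]
This is a circulation. Round it to $g$ by Lemma \ref{lem:round}, and let
\[C_j=\{x\in M_j\colon g(x,j)=1\}.\]
Each $C_j$ is a chain. Since $g(s,x)=1$, every $x\in P$ belongs to exactly one $C_j$. Finally, $|C_j|=g(j,s)$ is $\fl{\lambda_j}$ or $\ce{\lambda_j}$, and so it lies between $\fl{\alpha}$ and $\ce{\beta}$.
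\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:factor2}]
For every real $u\ge1$ we have $\ce{u}\le 2\fl{u}$, and hence $\ce{u}\le 2u$ and $u\le 2\fl{u}$. A largest level contributes exactly $1$ to each of $\alpha$, $\ell$, and $\beta$. Comparing the other $n$ terms, with $u=w/r_i$, we get
\[\ell-1\le 2(\alpha-1),\qquad \beta-1\le2(\ell-1),\qquad \beta-1\le 2(\alpha-1).\]
Therefore
\[\fl{\alpha}>\alpha-1\ge\frac{\ell-1}{2},\qquad \ce{\beta}<\beta+1\le2\ell,\qquad \ce{\beta}\le\ce{2\alpha}-1\le 2\fl{\alpha}+1.\]
Now apply Theorem \ref{thm:partition}.
\end{proof}

{\bf Remark:} For the Boolean lattice, $\alpha$ is asymptotic to $c\sqrt n$ with $c\approx0.848$. This constant already occurs in Tomon's lower bound for that lattice \cite{Tomon1}.

\section{Posets with no uniform chain partition}\label{sec:construction}

The blow-up picture suggests how to force a short chain. When $w/2<r_i<w$, each element of $L_i$ has one or two copies, and two chains passing through the same element must compete for it. We arrange that a certain chain has to compete with a second chain throughout the lower half of the poset. The second chain has to compete with a third throughout the upper half, and so on. A partition has a choice of competitor at each step, so we index all possible choices by a rooted tree.

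\subsection{The construction}

Fix $a_0>a_1\ge\cdots\ge a_k$, and put $q=a_1$. Let $T$ be the rooted tree in which every vertex of depth less than $k$ has $q$ children and every vertex of depth $k$ is a leaf. The root has depth $0$. Let $K=|V(T)|$ and $t\ge K$. Write $b_j=ta_j$ and $w=b_0$. Since $a_0-a_1\ge1$, we have
\begin{equation}\label{eq:parameters}
b_k\ge K,\qquad w-K\ge b_1,\qquad q(b_0-b_1)\ge b_1.
\end{equation}

The middle level is a set $W\supseteq V(T)$ with $w$ elements. We use a sign $\e\in\{-,+\}$ for the lower and the upper side of the poset. Let $T^-$ be the set of non-leaf vertices of $T$ of even depth, and $T^+$ the set of non-leaf vertices of odd depth. Let $D^\e$ be the set of children of vertices in $T^\e$. By parity, $T^\e\cap D^\e=\emptyset$.

Fix an ordering of $W\setminus V(T)$. For $1\le j\le k$, let $U_j^\e$ consist of $D^\e$ and the first $b_j-|D^\e|$ elements of $W\setminus V(T)$. This is possible by \eqref{eq:parameters}. Put $U_0^\e=W$. Then $|U_j^\e|=b_j$, and
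\begin{equation}\label{eq:U}
U_0^\e\supseteq U_1^\e\supseteq\cdots\supseteq U_k^\e\supseteq D^\e,\qquad T^\e\cap U_1^\e=\emptyset,\qquad |U_k^-\cap U_k^+|\ge b_k-K.
\end{equation}

For $1\le j\le k$, the level at distance $j$ from $W$ on side $\e$ consists of new elements $v_j^\e$, one for each $v\in U_j^\e$. We also write $v_0^\e=v$ for $v\in W$. For $0\le j<k$ and $v\in U_j^\e$, we join $v_j^\e$ to the next level outwards as follows.
\begin{enumerate}
\item[(a)] If $v\in U_{j+1}^\e$, join it only to $v_{j+1}^\e$.
\item[(b)] If $j=0$ and $v\in T^\e$, join it to $u_1^\e$ for each of the $q$ children $u$ of $v$.
\item[(c)] In all other cases, join it to $u_{j+1}^\e$ for every $u\in U_{j+1}^\e$.
\end{enumerate}
Let $P$ be the poset with this Hasse diagram, where side $-$ lies below $W$ and side $+$ lies above $W$. Every element has a neighbor in each adjacent level. So $P$ is graded of rank $2k$, and it has the rank numbers required in Theorem \ref{thm:construction}.

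\begin{lemma}\label{lem:isNM}
The poset $P$ is a normalized matching poset.
\end{lemma}

\begin{proof}
Fix $\e$ and $0\le j<k$. Let $S$ be a nonempty subset of the level at distance $j+1$ on side $\e$, and let $N(S)$ be its neighborhood in the level at distance $j$. By Lemma \ref{lem:coupling}, it suffices to show that $|N(S)|\ge |S|b_j/b_{j+1}$.

Put $d=b_j-b_{j+1}$. The level at distance $j$ has $d$ elements of types (b) and (c). Let $z$ be the number of them that are not in $N(S)$. Exactly $|S|$ elements of type (a) are in $N(S)$, so
\[|N(S)|=|S|+d-z.\]
All $z$ missing elements are of type (b). Each has $q$ neighbors, none of which is in $S$, and these sets of neighbors are disjoint. Hence $|S|\le b_{j+1}-qz$. If $z>0$, then $j=0$, and $qd\ge b_{j+1}$ by \eqref{eq:parameters}. In either case,
\[\frac{|S|\,d}{b_{j+1}}\le d-z\,\frac{qd}{b_{j+1}}\le d-z.\]
Adding $|S|$ to both sides gives the claim.
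\end{proof}

For $u\in U_k^\e$, we call $R^\e(u)=\{u_1^\e,\ldots,u_k^\e\}$ the {\em strand} of $u$ on side $\e$. The elements of $W$ are not counted as belonging to either side.

\begin{lemma}\label{lem:strands}
Let $C$ be a chain of $P$, and let $C^\e$ be its part on side $\e$.
\begin{enumerate}
\item The set $C^\e$ meets at most one strand.
\item If $C$ contains $u\in U_k^\e$, then $C^\e\subseteq R^\e(u)$.
\item If $C$ contains $v\in T^\e$, then $C^\e\subseteq R^\e(u)$ for some child $u$ of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\in U_k^\e$. Rule (a) applies to each of $u_0^\e,\ldots,u_{k-1}^\e$. So a path in the Hasse diagram that starts at $u_j^\e$ and moves outwards on side $\e$ stays in $R^\e(u)$. This proves Item 2. It also shows that elements of different strands on side $\e$ are incomparable, which is Item 1.

Now let $v\in T^\e$. Its children lie in $U_k^\e$ by \eqref{eq:U}. By Rule (b), every element on side $\e$ that is comparable with $v$ lies in the strand of a child of $v$. Item 3 then follows from Item 1. (If $C^\e$ is empty, any child will do.)
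\end{proof}

\subsection{Short chains and long chains}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
Take any minimum chain partition of $P$. For $v\in W$, let $C_v$ be the chain containing $v$. Then $|C_v|=1+|C_v^-|+|C_v^+|$, and each half $C_v^\e$ has at most $k$ elements.

Proof of Item 1: Let $\e_i$ be $-$ for even $i$ and $+$ for odd $i$. We choose a path $x_0,x_1,\ldots,x_k$ in $T$, starting at the root. Suppose that $x_i$ has been chosen at depth $i<k$. Then $x_i\in T^{\e_i}$. By Item 3 of Lemma \ref{lem:strands}, it has a child $x_{i+1}$ with
\[C_{x_i}^{\e_i}\subseteq R^{\e_i}(x_{i+1}).\]
By Item 2 of the same lemma, this strand also contains $C_{x_{i+1}}^{\e_i}$. The two chains are disjoint, so
\begin{equation}\label{eq:compete}
|C_{x_i}^{\e_i}|+|C_{x_{i+1}}^{\e_i}|\le k\qquad\mbox{for } 0\le i<k.
\end{equation}

The chains $C_{x_0},\ldots,C_{x_k}$ have $2k+2$ halves. Because the signs alternate, the inequalities \eqref{eq:compete} involve $2k$ different halves. The remaining two have at most $k$ elements each. Therefore
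\[\sum_{i=0}^k\big(|C_{x_i}|-1\big)\le k^2+2k<(k+1)^2.\]
One of the $k+1$ summands is thus at most $k$, and the corresponding chain has at most $k+1$ elements.

Proof of Item 2: Call a strand $R^\e(u)$ {\em shared} if it meets some $C_v$ with $v\ne u$. By Lemma \ref{lem:strands}, such a $v$ lies outside $U_k^\e$, and each $v$ accounts for at most one strand on side $\e$. So each side has at most $w-b_k$ shared strands. By \eqref{eq:U}, the number of $u\in U_k^-\cap U_k^+$ for which neither strand is shared is at least
\[b_k-K-2(w-b_k)=(3a_k-2a_0)t-K.\]
For each such $u$, the chain $C_u$ contains both strands of $u$, and so it has $2k+1$ elements.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Apply Theorem \ref{thm:construction} with $a_j=A-j^2$, where $A>3k^2$ is an integer, and with $t>K$. Since $3a_k-2a_0=A-3k^2\ge1$, every minimum chain partition has a chain of size $2k+1$, as well as one of size at most $k+1$.

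The rank numbers $t(A-j^2)$, for $-k\le j\le k$, are positive and strictly concave. Hence they are strictly log-concave, and in particular unimodal. Each level other than the middle one has $1<w/r_i<2$, so $\alpha=k+1$ and $\beta=2k+1$. Finally,
\[\ell=2k+1-\frac{2}{A}\sum_{j=1}^k j^2,\]
which exceeds $2k+1-\delta$ when $A$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proof of Item 1: By symmetry and unimodality, the middle level (or each of the two middle levels) has size $w$. So the levels of size less than $w$ form pairs $\{L_i,L_{n-i}\}$, and there are at most $\fl{n/2}$ such pairs. Suppose that $p$ of the pairs have $w/2<r_i<w$ and that $p'$ of them have $r_i\le w/2$. Let $e$ be the number of levels of size $w$. By Equation \eqref{eq:alphabeta},
\[\alpha\ge e+p\qquad\mbox{and}\qquad \beta\le e+2p+p'.\]
Both bounds are integers. Hence $\ce{\beta}-\fl{\alpha}\le p+p'\le\fl{n/2}$, and Theorem \ref{thm:partition} gives the required partition.

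Proof of Item 2: For $n\le1$, take two disjoint chains with $n+1$ elements each. For $n=2k\ge2$, take a poset from Corollary \ref{cor:sharp}.

For $n=2k+1\ge3$, start with the same poset. Replace each middle element $v$ by two elements $v'<v''$, giving the lower covers of $v$ to $v'$ and the upper covers of $v$ to $v''$. The result is a rank-symmetric, rank-unimodal normalized matching poset of rank $2k+1$ and of the same width. Each chain of a minimum chain partition meets both middle levels, necessarily in a pair $\{v',v''\}$. Contracting these pairs gives a minimum chain partition of the original poset and lowers every size by $1$. So two of the sizes differ by at least $k$.
\end{proof}

{\bf Remark:} Conjecture \ref{conj:HLS} also fails in the weaker form that was proved for the Boolean lattice in \cite{STW}. Take $a_0=4$ and $a_1=\cdots=a_k=3$ in Theorem \ref{thm:construction}. Then $\ell=\frac32k+1$, while at least $\frac w4-K$ chains of every minimum chain partition have size $2k+1$. For large $k$ and $t$, a fixed proportion of the chains thus exceed the average by a factor close to $\frac43$.

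\section{The longest chain and the average}

It remains to discuss the bound $|C|<2\ell$ of Corollary \ref{cor:factor2}. For positive integers $r\le w$ and $k$, let $Q(r,w,k)$ consist of $r$ disjoint chains with $k$ elements each, together with an antichain of $w$ elements lying above all of them. Consecutive levels are joined by a perfect matching or by a complete bipartite graph. So this is a rank-unimodal normalized matching poset, and it has
\[\alpha=1+\frac{k}{\ce{w/r}}\qquad\mbox{and}\qquad\beta=1+\frac{k}{\fl{w/r}}.\]

\begin{proposition}\label{prop:Q}
Every minimum chain partition of $Q(r,w,k)$ has a chain of size at most $\fl{\alpha}$ and a chain of size at least $\ce{\beta}$.
\end{proposition}

\begin{proof}
Each of the $w$ chains of the partition meets at most one of the $r$ original chains. Assign it to that one, or to an arbitrary one if it meets none. Some original chain is assigned at least $\ce{w/r}$ chains, and one of these takes at most $k/\ce{w/r}$ of its elements. Some original chain is assigned at most $\fl{w/r}$ chains, and one of these takes at least $k/\fl{w/r}$ of its elements. Since every chain also contains one top element, the claim follows.
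\end{proof}

For $w=2r-1$, we get a chain of size $k+1$, while $\ell$ tends to $\frac k2+1$ as $r\to\infty$. So the factor $2$ in the bound $|C|<2\ell$ is optimal for rank-unimodal posets.

The poset $Q(r,w,k)$ is not rank-symmetric when $r<w$. For rank-symmetric posets, apply Theorem \ref{thm:construction} with $a_0=3A-1$ and $a_1=\cdots=a_k=2A$, where $A\ge2$. This forces a chain of size $2k+1$, while $\ell$ tends to $\frac43k+1$ as $A\to\infty$. Hence the constant in the following problem lies between $\frac32$ and $2$. We have not determined its value.

\begin{problem}
Find the infimum of the numbers $c$ for which there is a constant $c'$ such that every rank-symmetric, rank-unimodal normalized matching poset has a minimum chain partition with all sizes at most $c\ell+c'$.
\end{problem}

\begin{thebibliography}{HLST03}

\bibitem[And67]{Anderson}
I. Anderson. {\em Some problems in combinatorial number theory}. PhD thesis, University of Nottingham, 1967.

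\bibitem[Bar75]{Baranyai}
Zs. Baranyai. On the factorization of the complete uniform hypergraph. In {\em Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai 10, pages 91--108. North-Holland, 1975.

\bibitem[Dil50]{Dilworth}
R. P. Dilworth. A decomposition theorem for partially ordered sets. {\em Ann. of Math.}, 51:161--166, 1950.

\bibitem[F\"ur85]{Furedi}
Z. F\"uredi. Problem session, {\em Kombinatorik geordneter Mengen}, Oberwolfach, 1985.

\bibitem[Gri77]{Griggs}
J. R. Griggs. Sufficient conditions for a symmetric chain order. {\em SIAM J. Appl. Math.}, 32:807--809, 1977.

\bibitem[HLS06]{HLS1}
T. Hsu, M. J. Logan, and S. Shahriari. The generalized F\"uredi conjecture holds for finite linear lattices. {\em Discrete Math.}, 306:3140--3144, 2006.

\bibitem[HLS09]{HLS2}
T. Hsu, M. J. Logan, and S. Shahriari. Methods for nesting rank 3 normalized matching rank-unimodal posets. {\em Discrete Math.}, 309:521--531, 2009.

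\bibitem[HLST02]{HLST1}
T. Hsu, M. J. Logan, S. Shahriari, and C. Towse. Partitioning the Boolean lattice into chains of large minimum size. {\em J. Combin. Theory Ser. A}, 97:62--84, 2002.

\bibitem[HLST03]{HLST2}
T. Hsu, M. J. Logan, S. Shahriari, and C. Towse. Partitioning the Boolean lattice into a minimal number of chains of relatively uniform size. {\em European J. Combin.}, 24:219--228, 2003.

\bibitem[Kar26]{Karp}
F. Karpelevitch. Aigner's majorization conjecture in quantitative group testing: counterexamples and eventual sufficiency for star forests. arXiv:2609.38284, 2026.

\bibitem[Kle74]{Kleitman}
D. J. Kleitman. On an extremal property of antichains in partial orders. The LYM property and some of its implications and applications. In {\em Combinatorics}, Math. Centre Tracts 56, pages 77--90. Amsterdam, 1974.

\bibitem[LL24]{LiLu}
Y. Li and L. Lu. Ricci curvature formula: applications to Bonnet-Myers sharp irregular graphs. arXiv:2409.15667, 2024.

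\bibitem[Spe28]{Sperner}
E. Sperner. Ein Satz \"uber Untermengen einer endlichen Menge. {\em Math. Z.}, 27:544--548, 1928.

\bibitem[STW22]{STW}
B. Sudakov, I. Tomon, and A. Zs. Wagner. Uniform chain decompositions and applications. {\em Random Structures Algorithms}, 60:261--286, 2022.

\bibitem[Tom15]{Tomon1}
I. Tomon. On a conjecture of F\"uredi. {\em European J. Combin.}, 49:1--12, 2015.

\bibitem[Tom17]{Tomon2}
I. Tomon. Forbidden induced subposets in the grid. arXiv:1705.09551, 2017.

\end{thebibliography}

\end{document}
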